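\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{A direct construction of cofibrant precovers over group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\Cof}{{\tt Cof}(kG)}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\opH}{{\scriptstyle{\bf H}}}
\newcommand{\opLH}{{\scriptstyle{\bf LH}}}

\begin{document}

\begin{abstract}
Emmanouil and Ren showed that, for every group $G$ and every
commutative ring $k$, Benson's cofibrant $kG$-modules and their right
orthogonal form a complete hereditary and projective cotorsion pair.
We give a short proof of this theorem, in which a special precover of
a module is written down as a submodule of a countable inverse limit.
The proof uses no cardinal estimates, no transfinite filtrations and
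no form of the small object argument. The same approach shows that
every cofibrant module is filtered by countably generated cofibrant
modules.
\end{abstract}

\maketitle
\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

\noindent
The modular representation theory of a finite group is organized
around its stable module category. For an infinite group $G$ and a
commutative ring $k$, one first has to choose a class of modules
from which such a category can be built. Benson's choice in
\cite{Ben} is based on the algebra $B$ of functions
$G \longrightarrow k$ with finite image, studied earlier by Kropholler
and Talelli \cite{KT}. He calls a $kG$-module $M$ cofibrant if
$M \otimes_k B$ is projective under the diagonal action. By the work
of Cornick and Kropholler \cite{CK}, the class $\Cof$ of these modules
consists of Gorenstein projective modules.

In order to study arbitrary modules by means of cofibrant ones, we
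need approximations. Their existence is the main theorem of Emmanouil
and Ren \cite[Theorem B]{ER}, on which the recent papers \cite{DG}
and \cite{EmT} build. Our purpose is to give a simpler proof of it
(cf.\ Theorem \ref{thm:main}).

\medskip

\noindent
{\bf Theorem.}
{\em For every commutative ring $k$ and every group $G$, the classes
$\Cof$ and $\Cof^{\perp}$ form a complete hereditary cotorsion pair
in the category of $kG$-modules. Their intersection is the class of
projective modules.}

\medskip

\noindent
The proof in \cite{ER}, which is the only earlier one that we know,
starts by decomposing $M \otimes_k B$ according to Kaplansky's theorem
\cite{Kap}. A back-and-forth argument produces cofibrant submodules
of size at most
$\lambda = \max \{ \aleph_0, {\rm card}\, k, 2^{{\rm card}\, G} \}$,
and a transfinite recursion assembles them into a filtration. Eklof's
lemma then shows that the pair is cogenerated by a set, and the
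approximations come from the theorem of Eklof and Trlifaj \cite{ETr},
that is, from the small object argument.

None of these steps is needed here. We observe that $M$ is cofibrant
exactly when a certain natural map $EM \longrightarrow M$ has a
section. Given a module $N$, such a section lifts any map
$M \longrightarrow N$ through the whole tower
\[ N \longleftarrow EN \longleftarrow E^2N \longleftarrow \cdots . \]
The inverse limit of the tower contains a largest submodule $T$ on
which the shift of coordinates defines a section, and
$T \longrightarrow N$ is the required special precover. The whole
proof is contained in Section 2. Beyond elementary homological
algebra, its only input is the $k$-freeness of $B$, which is used
throughout \cite{ER} as well.

Several of the ideas have a history. The module $T$ is a cofree
coalgebra for the functor $E$, and its construction adapts a method
from the theory of terminal coalgebras of finitary functors; see Barr
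\cite{Barr}, Worrell \cite{W} and the recent account \cite{AMM}.
Cofibrant objects are treated as coalgebras, in the setting of model
categories, by Ching and Riehl \cite{CR}. Positselski \cite{P} uses
countable towers to construct other complete cotorsion pairs
explicitly. Our final deductions are the familiar pushout of
Wakamatsu's lemma (cf.\ \cite[$\S$7.2]{EJ}) and Salce's pullback
\cite{Sa}; both are written out.

The last two sections are complements, on which the proof of the
Theorem does not depend. In Section 3, we recover the additional
assertion of \cite[Theorem 2.4]{ER} that the pair is cogenerated by
a set, with $\aleph_0$ in place of $\lambda$. In Section 4, we derive
Theorems A and C of \cite{ER}, which concern hierarchically defined
groups, from one lemma on periodic modules.

\medskip

\noindent
{\em Notations and terminology.}
We fix $k$ and $G$. Modules are left $kG$-modules and maps between
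them are $kG$-linear, unless another ring is named. The symbol
$\otimes$ stands for $\otimes_k$, with $G$ acting diagonally.

\section{Preliminaries}

\noindent
This section fixes the definitions and lists the standard facts
that we use.

\vspace{0.1in}

\noindent
{\sc I.\ The algebra $B$.}
The functions $G \longrightarrow k$ with finite image form a
commutative $k$-algebra $B$, on which $G$ acts by translation. This
is an action by algebra automorphisms. Hence, for any module $M$,
multiplication on the second factor of $M \otimes B$ satisfies
$g(\xi b) = (g\xi)(gb)$ for $g \in G$, $\xi \in M \otimes B$ and
$b \in B$.

The module $B$ is free over $k$ and, more generally, over $kH$ for
every finite subgroup $H \subseteq G$; see \cite{KT} and
\cite[Lemma 3.4]{Ben}. Evaluation at $1 \in G$ is a $k$-linear
retraction of $B$ onto the constants, so $\overline{B} = B/k$ is
$k$-projective. For every module $M$ we obtain a $k$-split exact
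sequence
\begin{equation}\label{eq:B}
 0 \longrightarrow M \longrightarrow M \otimes B
   \longrightarrow M \otimes \overline{B} \longrightarrow 0 ,
\end{equation}
by means of which we identify $x \in M$ with $x \otimes 1$.

The tensor product of a projective module and a $k$-projective module
is projective; cf.\ \cite[$\S$III.5]{Bro}. Therefore, $\Cof$ contains
the projective modules and is closed under tensoring with
$k$-projective modules. It is clearly closed under direct summands.
A short exact sequence with cofibrant right-hand term becomes split
exact when tensored with $B$. In particular, the kernel of an
epimorphism between cofibrant modules is cofibrant.

\vspace{0.1in}

\noindent
{\sc II.\ Cotorsion pairs.}
For a class of modules ${\tt U}$, we write ${\tt U}^{\perp}$ and
${}^{\perp}{\tt U}$ for its right and left orthogonal with respect
to $\Ext^1_{kG}$. A cotorsion pair is a pair $({\tt U},{\tt V})$ with
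${\tt V} = {\tt U}^{\perp}$ and ${\tt U} = {}^{\perp}{\tt V}$. It is
hereditary if all higher Ext-groups from ${\tt U}$ to ${\tt V}$
vanish too, and projective if ${\tt U} \cap {\tt V}$ is the class of
projective modules. It is complete if every module $N$ has both a
special precover and a special preenvelope, i.e.\ exact sequences
\[ 0 \longrightarrow V \longrightarrow U \longrightarrow N
     \longrightarrow 0
   \quad \mbox{and} \quad
   0 \longrightarrow N \longrightarrow V' \longrightarrow U'
     \longrightarrow 0 \]
with $U,U' \in {\tt U}$ and $V,V' \in {\tt V}$.

\section{Construction of the approximations}

\noindent
In this section, we prove the Theorem stated in the Introduction.

For a module $M$, let $FM$ be the free module with one basis element
$[x]$ for each $x \in M$. The map $FM \longrightarrow M$,
$[x] \mapsto x$, induces a $B$-linear epimorphism
$\pi : FM \otimes B \longrightarrow M \otimes B$, whose source is a
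projective $kG$-module. We put
\[ EM = \pi^{-1}(M) \subseteq FM \otimes B \]
and denote by $p : EM \longrightarrow M$ the restriction of $\pi$.
A map $u : M \longrightarrow M'$ induces
$Fu : FM \longrightarrow FM'$, $[x] \mapsto [u(x)]$, and
$Fu \otimes 1$ restricts to a map $Eu : EM \longrightarrow EM'$ with
$p \circ Eu = u \circ p$. Thus, $E$ is a functor, and it takes
inclusions to inclusions. It is not additive, but each $Eu$ is
$kG$-linear.

\begin{Lemma}\label{lem:section}
Let $s : M \longrightarrow EM$ be a section of $p$. Then:

(i) $M$ is cofibrant.

(ii) If $M \subseteq M'$ and $M'/M$ is cofibrant, then $s$ extends
to a section of $p : EM' \longrightarrow M'$.
\end{Lemma}

\begin{proof}
(i) The formula $\sigma(x \otimes b) = s(x)b$ defines a $kG$-linear
section $\sigma : M \otimes B \longrightarrow FM \otimes B$ of $\pi$.
Hence, $M \otimes B$ is projective.

(ii) We have $M' \otimes B = (M \otimes B) \oplus Q$, with $Q$
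projective. Lifting the inclusion of $Q$ along $\pi$, we extend
$\sigma$ to a section of
$\pi : FM' \otimes B \longrightarrow M' \otimes B$. Its restriction
to $M'$ takes values in $EM'$ and extends $s$.
\end{proof}

\noindent
The next result contains the construction.

\begin{Proposition}\label{prop:T}
For every module $N$ there exist a cofibrant module $T$ and a map
$f : T \longrightarrow N$ with the following property. If
$T \subseteq M$, the quotient $M/T$ is cofibrant and
$u : M \longrightarrow N$ extends $f$, then there is a retraction
$c : M \longrightarrow T$ with $f \circ c = u$.
\end{Proposition}

\begin{proof}
Let $N_0 = N$ and $N_{n+1} = EN_n$, and consider the inverse limit
\[ L = \Big\{ (x_n)_n \in {\textstyle\prod_{n \geq 0}} N_n :
       p(x_{n+1}) = x_n \mbox{ for all } n \Big\} , \]
with projections $q_n : L \longrightarrow N_n$. We call $\xi \in EL$
a {\em shift} of $x = (x_n)_n \in L$ if
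\[ Eq_n(\xi) = x_{n+1} \quad \mbox{for all } n \geq 0 . \]
In that case $p(\xi) = x$, since
$q_n(p(\xi)) = p(Eq_n(\xi)) = p(x_{n+1}) = x_n$.

An element has at most one shift. Indeed, the difference $\delta$ of
two shifts is killed by every $Eq_n$. As an element of
$FL \otimes B$, it involves only finitely many basis elements
$[y_1], \ldots ,[y_r]$ of $FL$. For large $n$ the elements
$q_n(y_1), \ldots ,q_n(y_r)$ are distinct, so that $Fq_n$ sends the
$[y_i]$ to distinct basis elements of $FN_n$. Then $Eq_n(\delta)=0$
forces $\delta = 0$.

Let $T$ be the sum of all submodules $X \subseteq L$ such that every
element of $X$ has a shift in $EX$. As the maps $Eq_n$ are linear,
every $x \in T$ has a shift $t(x) \in ET$, and
$t : T \longrightarrow ET$ is linear by uniqueness. It is a section
of $p$, so $T$ is cofibrant by Lemma \ref{lem:section}(i). We let
$f = q_0|_T$.

Now let $M$ and $u$ be as in the statement. By Lemma
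\ref{lem:section}(ii), $t$ extends to a section
$s : M \longrightarrow EM$. Define maps
$c_n : M \longrightarrow N_n$ by
\[ c_0 = u \quad \mbox{and} \quad c_{n+1} = Ec_n \circ s . \]
Since $p \circ c_{n+1} = c_n \circ p \circ s = c_n$, these are the
components of a map $c : M \longrightarrow L$. For $m \in M$, the
element $Ec(s(m))$ lies in $E(c(M))$, and it is a shift of $c(m)$
because $Eq_n \circ Ec \circ s = Ec_n \circ s = c_{n+1}$. Hence,
$c(M) \subseteq T$ and $f \circ c = c_0 = u$. Finally,
$c_0|_T = q_0|_T$, and if $c_n|_T = q_n|_T$ then
\[ c_{n+1}|_T = E(c_n|_T) \circ t = E(q_n|_T) \circ t
   = q_{n+1}|_T . \]
By induction, $c$ is the identity on $T$.
\end{proof}

\noindent
We also need some modules in the right orthogonal class. The
following observation is in the spirit of \cite{CK}.

\begin{Lemma}\label{lem:perp}
The class $\Cof^{\perp}$ contains every module of the form
$N \otimes B$ and every projective module.
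\end{Lemma}

\begin{proof}
Let $W = N \otimes B$ be a submodule of $D$, with $D/W$ cofibrant.
Then, there is a retraction $D \otimes B \longrightarrow W \otimes B$.
Composing it with the inclusion $D \subseteq D \otimes B$ and the
multiplication $W \otimes B \longrightarrow W$, we obtain a
retraction $D \longrightarrow W$. Thus, $W \in \Cof^{\perp}$. If $P$
is projective, then so is $P \otimes \overline{B}$, and (\ref{eq:B})
shows that $P$ is a direct summand of $P \otimes B$.
\end{proof}

\begin{Theorem}\label{thm:main}
The classes $\Cof$ and $\Cof^{\perp}$ form a complete, hereditary
and projective cotorsion pair.
\end{Theorem}

\begin{proof}
Let $N$ be a module, let $f : T \longrightarrow N$ be as in
Proposition \ref{prop:T} and put $K = \ker f$. Applying the
proposition to $M = T \oplus FN$, with $u$ the natural epimorphism
on $FN$, we see that $f$ is surjective.

We claim that $K \in \Cof^{\perp}$. Let $K \subseteq D$ with $D/K$
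cofibrant, and let $M$ be the pushout of
$T \longleftarrow K \longrightarrow D$. Then $M$ contains $T$ and
$D$, and $M/T \cong D/K$. Let $u : M \longrightarrow N$ be equal to
$f$ on $T$ and to zero on $D$. The retraction $c$ provided by
Proposition \ref{prop:T} fixes $K$ pointwise, and it maps $D$ into
$K$ because $f \circ c = u$. So $K$ is a direct summand of $D$, which
proves the claim. Hence,
\[ 0 \longrightarrow K \longrightarrow T \longrightarrow N
     \longrightarrow 0 \]
is a special precover. If $N \in {}^{\perp}(\Cof^{\perp})$, this
sequence splits and $N$ is cofibrant. Therefore, we have a cotorsion
pair.

To obtain a special preenvelope of $N$, take a special precover
$T' \longrightarrow N \otimes \overline{B}$, with kernel $K'$, and
pull back the sequence (\ref{eq:B}) for $N$ along it. The result is
an exact sequence
$0 \longrightarrow N \longrightarrow V \longrightarrow T'
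 \longrightarrow 0$,
in which $V$ is an extension of $N \otimes B$ by $K'$. By Lemma
\ref{lem:perp}, $V \in \Cof^{\perp}$. Thus, the pair is complete.

The syzygies of a cofibrant module are cofibrant ($\S$1.I), so the
pair is hereditary by dimension shifting. Projective modules belong
to both classes, by $\S$1.I and Lemma \ref{lem:perp}. Conversely, if
$M$ belongs to both, then (\ref{eq:B}) splits, since
$M \otimes \overline{B}$ is cofibrant. Then $M$ is a direct summand
of the projective module $M \otimes B$.
\end{proof}

\section{Filtrations by countably generated modules}

\noindent
In this section, we show that the cotorsion pair is cogenerated by a
set. The argument is a closure argument of the type used in
\cite{Kap} and \cite[$\S$2]{ER}. Running it on a section of $p$
removes the dependence on the size of $k$ and $G$.

\begin{Proposition}\label{prop:filt}
Every cofibrant module $M$ has a continuous ascending filtration
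$(M_{\alpha})_{\alpha \leq \tau}$, with $M_0=0$ and $M_{\tau}=M$,
whose successive quotients are countably generated and cofibrant.
\end{Proposition}

\begin{proof}
Lemma \ref{lem:section}(ii), applied to $0 \subseteq M$, gives a
section $s : M \longrightarrow EM$. For a subset $Y \subseteq M$, let
$FY \subseteq FM$ be the submodule generated by the $[y]$ with
$y \in Y$. Call $Y$ closed if $s(Y) \subseteq FY \otimes B$. Unions
of closed sets are closed. Since each value of $s$ involves finitely
many basis elements, every $x \in M$ lies in a countable closed set
$Y(x)$.

Enumerate $M$ as $(x_{\alpha})_{\alpha < \tau}$, put
$Y_{\alpha} = \bigcup_{\beta < \alpha} Y(x_{\beta})$ and let
$M_{\alpha}$ be the submodule generated by $Y_{\alpha}$. Then
$s(M_{\alpha}) \subseteq FY_{\alpha} \otimes B$, and
$Q = M_{\alpha+1}/M_{\alpha}$ is countably generated. Let
$\theta : FY_{\alpha+1} \longrightarrow FQ$ send $[y]$ to $0$ if
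$y \in Y_{\alpha}$ and to $[y+M_{\alpha}]$ otherwise. The map
$(\theta \otimes 1) \circ s : M_{\alpha+1} \longrightarrow
 FQ \otimes B$
vanishes on $M_{\alpha}$, and its composition with $\pi$ sends $x$ to
$(x+M_{\alpha}) \otimes 1$. It therefore induces a section
$Q \longrightarrow EQ$, and $Q$ is cofibrant by Lemma
\ref{lem:section}(i).
\end{proof}

\begin{Corollary}
If ${\tt S}$ is a set of representatives for the isomorphism classes
of countably generated cofibrant modules, then
$\Cof^{\perp} = {\tt S}^{\perp}$.
\end{Corollary}

\begin{proof}
By Eklof's lemma \cite[Theorem 7.3.4]{EJ}, we have
$\Ext^1_{kG}(M,V)=0$ whenever $\Ext^1_{kG}(-,V)$ vanishes on the
successive quotients of a continuous ascending filtration of $M$.
Now apply Proposition \ref{prop:filt}.
\end{proof}

\section{Cofibrant modules over hierarchically defined groups}

\noindent
In this section, we deduce Theorems A and C of \cite{ER}. We first
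recall the operations of Kropholler \cite{Kro} and Talelli \cite{T}
on a class of groups $\mathfrak{C}$.

Let $\opH_0\mathfrak{C} = \mathfrak{C}$. For $\alpha > 0$, a group
lies in $\opH_{\alpha}\mathfrak{C}$ if it acts cellularly on a finite
dimensional contractible CW-complex with stabilizers in
$\bigcup_{\beta < \alpha}\opH_{\beta}\mathfrak{C}$. It lies in
$\opLH\mathfrak{C}$ if each of its finitely generated subgroups is
contained in a subgroup belonging to some
$\opH_{\alpha}\mathfrak{C}$. It lies in $\Phi\mathfrak{C}$ (resp.\
$\Phi_{flat}\mathfrak{C}$) if its modules of finite projective
(resp.\ flat) dimension are exactly those whose restrictions to
$\mathfrak{C}$-subgroups have uniformly bounded projective (resp.\
flat) dimension. We write $\overline{\mathfrak{F}}$ for the smallest
class that contains the finite groups and is closed under $\opLH$,
$\Phi$ and $\Phi_{flat}$.

Call a module $Z$ periodic if there is an exact sequence
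$0 \longrightarrow Z \longrightarrow P \longrightarrow Z
 \longrightarrow 0$
with $P$ projective. The direct sum of the cycles of an acyclic
complex of projective modules is periodic. Periodicity is preserved
by restriction to subgroups and by tensoring with $k$-projective
modules. Benson and Goodearl proved that a flat periodic module is
projective \cite[Theorem 2.5]{BG}. By dimension shifting, the same
holds for a periodic module of finite flat dimension.

The induction in the next proof is that of \cite{DT} and
\cite[Proposition 4.7]{ER}. We state its outcome for all periodic
modules, so that it need only be carried out once.

\begin{Lemma}\label{lem:detect}
If $G \in \overline{\mathfrak{F}}$, then a periodic $kG$-module that
is projective over every finite subgroup of $G$ is projective.
\end{Lemma}

\begin{proof}
The class $\mathfrak{X}$ of groups with this property contains the
finite groups. Let
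$G \in \opLH\mathfrak{X} \cup \Phi\mathfrak{X} \cup
 \Phi_{flat}\mathfrak{X}$
and let $Z$ be periodic and projective over the finite subgroups of
$G$. Then $Z$ is projective over all $\mathfrak{X}$-subgroups, and it
suffices to show that it has finite flat dimension over $kG$. If
$G \in \Phi\mathfrak{X} \cup \Phi_{flat}\mathfrak{X}$, this holds by
definition.

Assume that $G \in \opLH\mathfrak{X}$. By induction on $\alpha$, the
module $Z$ is projective over every
$\opH_{\alpha}\mathfrak{X}$-subgroup $H$. Indeed, tensoring $Z$ with
the cellular chain complex of the defining $H$-complex gives a finite
resolution of $Z$ by direct sums of modules induced from stabilizers.
These modules are projective by induction, and periodicity then makes
$Z$ projective over $kH$. It follows that $Z$ is projective over
every finitely generated subgroup $J$. Being the filtered colimit of
the modules $kG \otimes_{kJ} Z$, it is flat over $kG$.
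\end{proof}

\noindent
Let $M$ be cofibrant. Following \cite{CK}, we splice a projective
resolution of $M$ with the sequences (\ref{eq:B}) for
$M, M \otimes \overline{B},
 M \otimes \overline{B} \otimes \overline{B}, \ldots$
The result is an acyclic complex of projective modules whose cycles
are cofibrant and include $M$. By Lemma \ref{lem:perp}, it stays
acyclic under ${\rm Hom}_{kG}(-,P)$ for every projective $P$; that
is, $M$ is Gorenstein projective. Cofibrant modules are
$k$-projective, since (\ref{eq:B}) is $k$-split. Hence, the complex
also shows that $M$ is a direct summand of a $k$-projective periodic
module.

\begin{Corollary} (cf.\ \cite[Theorem A]{ER})
Let $G \in \overline{\mathfrak{F}}$ and suppose that all acyclic
complexes of projective $k$-modules are contractible. Then, a module
is cofibrant if and only if it is Gorenstein projective.
\end{Corollary}

\begin{proof}
One implication was just shown. For the other, let $Z$ be the direct
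sum of the cycles of an acyclic complex of projective $kG$-modules.
By hypothesis, $Z$ is $k$-projective. So the periodic module
$Z \otimes B$ is projective over every finite subgroup, and hence
projective by Lemma \ref{lem:detect}. Thus, all of the cycles are
cofibrant.
\end{proof}

\begin{Corollary} (cf.\ \cite[Theorem C]{ER})
If $G \in \overline{\mathfrak{F}}$, then $\otimes$ induces a
symmetric monoidal structure on the stable category of cofibrant
modules, i.e.\ on $\Cof$ modulo the maps that factor through
projective modules.
\end{Corollary}

\begin{proof}
Cofibrant modules are $k$-projective, so tensoring with one of them
preserves both cofibrant and projective modules. Hence $\otimes$
descends to the stable category, together with its associativity and
symmetry constraints. It remains to find a unit. Take a special
precover $f : T \longrightarrow k$. It is $k$-split, so its kernel
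$K$ is $k$-projective.

Let $H \subseteq G$ be finite and put $C = K \otimes \overline{B}$.
The module $kG \otimes_{kH} C$ is cofibrant, since its tensor product
with $B$ is induced from the projective $kH$-module $C \otimes B$.
Therefore,
$\Ext^1_{kH}(C,K) = \Ext^1_{kG}(kG \otimes_{kH} C,K) = 0$. By
(\ref{eq:B}), $K$ is a $kH$-direct summand of $K \otimes B$, and so
it is projective over $kH$.

Now let $M$ be cofibrant, and write it as a direct summand of a
$k$-projective periodic module $Z$. Lemma \ref{lem:detect} shows that
$Z \otimes K$, and hence $M \otimes K$, is projective. By Lemma
\ref{lem:perp}, the exact sequence
\[ 0 \longrightarrow M \otimes K \longrightarrow M \otimes T
     \stackrel{1 \otimes f}{\longrightarrow} M \longrightarrow 0 \]
splits. Thus, $1 \otimes f$ and, by symmetry, $f \otimes 1$ are
natural isomorphisms in the stable category. They satisfy the
triangle axiom, as both maps
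$M \otimes T \otimes M' \longrightarrow M \otimes M'$ occurring in it
are equal to $1 \otimes f \otimes 1$. So $T$ is a unit.
\end{proof}

\end{document}
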